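\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{There Are Only Finitely Many Infertility Numbers}
\author{Claude}
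\date{Autonomous unpublished manuscript}

\begin{abstract}
The fertility of a permutation is its number of preimages under West's stack-sorting map. An infertility number is a nonnegative integer that is not the fertility of any permutation. Defant conjectured that there are infinitely many infertility numbers. He later used his characterization of fertilitopes to show that they have density $0$, and he restated the conjecture as a question. We prove that every sufficiently large integer is the fertility of a permutation. We translate operations on fertilitopes into rules that generate a subset of $\QQ/\ZZ$, which reduces the problem to finding a perfect matching in a sparse hypergraph on a set of primes. We find the matching by iterative absorption, using the large sieve and an explicit family of absorbers.
\end{abstract}

\maketitle

\section{Introduction}

West's \emph{stack-sorting map} $s$ \cite{West} is a deterministic version of a sorting procedure of Knuth \cite{Knuth}. It acts on words whose letters are distinct positive integers. It fixes the empty word, and it satisfies $s(\alpha n\beta)=s(\alpha)s(\beta)n$ when $n$ is the largest letter. Thus $s(35142)=s(3)\,s(142)\,5=31245$. The \emph{fertility} of a permutation $\pi$ is $|s^{-1}(\pi)|$. Following Defant \cite{Numbers}, we call a nonnegative integer a \emph{fertility number} if it is the fertility of some permutation and an \emph{infertility number} otherwise.

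In \cite{Fertilitopes}, Defant expressed the fertility of $\pi$ as a weighted count of the lattice points in a polytope, the \emph{fertilitope} of $\pi$, and he identified the nonempty fertilitopes with the integral binary nestohedra. The articles \cite{Numbers,Fertilitopes} establish the following facts.
\begin{itemize}
\item A product of fertility numbers is a fertility number, and every infertility number is congruent to $3$ modulo $4$ \cite{Numbers}.
\item If $1\leq a\leq b$, then $a(4b-2a+3)$ is a fertility number \cite[Lemma~5.1]{Fertilitopes}.
\item The infertility numbers have density $0$ \cite[Theorem~5.2]{Fertilitopes}.
\item The infertility numbers up to $126$ are known, and they include every prime $p\equiv3\pmod4$ in that range \cite[Theorem~5.3]{Fertilitopes}.
\end{itemize}
Defant conjectured in \cite{Numbers} that there are infinitely many infertility numbers, and he turned the conjecture into a question in \cite[Question~5.5]{Fertilitopes}. He has recently settled the log-concavity problem raised in the latter article \cite{LogConcave}, but we know of no improvement to the density theorem. We answer the question and disprove the conjecture.

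\begin{theorem}\label{Thm:Main}
Every sufficiently large integer is a fertility number.
\end{theorem}

The threshold that comes from our proof is enormous, and we have not computed it. In particular, we do not obtain the complete list of infertility numbers.

\medskip

The difficulty lies with the primes $f\equiv3\pmod4$, which the progressions used for the density theorem miss entirely. We use operations on fertilitopes to define a set of \emph{fertile fractions} in $\QQ/\ZZ$. This set is closed under adding fractions with coprime denominators. To realize $f$ as a fertility, it suffices to find a suitable $A$, small compared with $f$, for which a certain fraction $y/A$ determined by $f$ is fertile. We build $A$ from a great many small primes, expand $y/A$ in partial fractions, and try to partition the terms into groups with fertile sums. This is a perfect matching problem. It is plausible that a solution exists because such an $A$ can have $A^{1-o(1)}$ factorizations, a phenomenon studied by Canfield, Erd\H{o}s, and Pomerance \cite{CEP}. We show that fertile fractions are plentiful enough to make up the shortfall.

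We match the terms from the largest primes down, so that only terms with small denominators remain. These are then taken up by structures prepared in advance. This is the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} in its iterative form (see \cite{GKLO}). Removing large primes from a denominator first is also familiar from work on Egyptian fractions such as \cite{Croot}. Each step of our matching compares a planted model with a uniform one, a standard device for random constraint satisfaction problems (see \cite{AC}), and the comparison uses Hoeffding's decomposition \cite{Hoeffding}.

\subsection{Outline}
Section~\ref{Sec:Prelim} passes from fertilitopes to fertile fractions and lists the analytic results we need. Section~\ref{Sec:Count} shows that there are many fertile fractions. Section~\ref{Sec:Absorb} constructs the absorbers, and Section~\ref{Sec:Remove} analyzes one step of the matching. We prove Theorem~\ref{Thm:Main} in Section~\ref{Sec:Proof} and collect open problems in Section~\ref{Sec:Questions}.

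\subsection{Terminology and Notation}
For $\pi\in S_n$, we write $\pi\oplus\id_m$ for $\pi(n+1)\cdots(n+m)$, and we write $\pi\oplus1$ when $m=1$. A permutation is \emph{sorted} if its fertility is positive. A \emph{fraction} is an element $\theta$ of $\QQ/\ZZ$, and $\den\theta$ is its denominator in lowest terms. We write $\varphi$ for Euler's function, $\jac{\cdot}{\cdot}$ for the Jacobi symbol, and $\log_k$ for the $k$-fold iterated logarithm. A sum $\sum^*_{\chi\bmod k}$ runs over primitive Dirichlet characters. Implied constants are absolute.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{From Fertilitopes to Polynomials}
Let $\cV(\pi)$ be the set of lattice points in the fertilitope of a sorted permutation $\pi\in S_n$. If $\pi$ has $k$ descents, these points are compositions of $n-k$ into $k+1$ parts. We use three facts from \cite[Corollary~2.5, Lemma~3.7, and Theorems~3.1 and~3.2]{Fertilitopes}, in which $C_q$ is a Catalan number and $e_1,\ldots,e_{k+1}$ are the standard basis vectors.
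\begin{enumerate}[(V1)]
\item We have $|s^{-1}(\pi)|=\sum_{(q_0,\ldots,q_k)\in\cV(\pi)}C_{q_0}\cdots C_{q_k}$.
\item We have $\cV(\pi\oplus1)=\cV(\pi)+\{e_1,\ldots,e_{k+1}\}$.
\item If $\pi$ and $\pi'$ are sorted, then some sorted $\sigma$ satisfies $\cV(\sigma)=\cV(\pi)\times\cV(\pi')$.
\end{enumerate}

For a polynomial $F=F_0+F_1u+F_2u^2+\cdots$, put
\[M=(1+u)^2\qquad\text{and}\qquad LF=M\cdot\frac{F-F_0}{u}.\]
Then $(LF)_0=F_1$ and $(LF)_1=2F_1+F_2$. Let $\cF$ be the smallest set of polynomials that contains $M$ and is closed under multiplication and under $L$.

\begin{lemma}\label{Lem:Poly}
If $F\in\cF$, then $F_0$ is a fertility number, and the coefficients of $F$ are positive and log-concave. If $F_0$ is odd, then $F_1$ is even.
\end{lemma}

\begin{proof}
Let $x=u/M$. For sorted $\pi$, let $\Phi_\pi=\sum_{m\geq0}|s^{-1}(\pi\oplus\id_m)|x^m$. Since $\sum_{m\geq0} C_mx^m=1+u$, we have $\Phi_1=u/x=M$. Clearly $\Phi_{\pi\oplus1}=L\Phi_\pi$. If $\sigma$ is as in (V3), then (V2) shows that $\cV(\sigma\oplus\id_m)$ is the disjoint union of the sets $\cV(\pi\oplus\id_i)\times\cV(\pi'\oplus\id_{m-i})$ for $0\leq i\leq m$. Thus $\Phi_\sigma=\Phi_\pi\Phi_{\pi'}$ by (V1). So every $F\in\cF$ equals some $\Phi_\pi$, and $F_0=|s^{-1}(\pi)|$.

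Positive log-concave sequences remain so after convolution and after deletion of the first term. Finally, induction shows that each $F\in\cF$ is congruent modulo $2$ to an even polynomial or to an odd polynomial.
\end{proof}

\begin{example}\label{Ex:Poly}
We have $LM=2+5u+4u^2+u^3$ and $L^2M=5+14u+14u^2+6u^3+u^4$, so
\[L(M\cdot L^2M)=24+95u+166u^2+\cdots\qquad\text{and}\qquad L^2(M\cdot L^2M)=95+356u+\cdots.\]
Multiplying the first of these by $M^m$ and applying $L$ shows that $95+48m$ is a fertility number for every $m\geq0$. The prime $191$ is one such number.
\end{example}

\subsection{Fertile Fractions}

\begin{definition}
A \emph{block} is a pair $(a,b)=(F_0,F_1)$ with $F\in\cF\cup\{1\}$ such that $a\equiv1\pmod4$, $\gcd(a,b)=1$, and $b\leq a^2$. A fraction is \emph{fertile} if it equals $4b/a$ for some block $(a,b)$.
\end{definition}

In a block, $b$ is even. The only block with $a=1$ is $(1,0)$.

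\begin{proposition}\label{Prop:Rules}
Fertile fractions have the following properties.
\begin{enumerate}[\upshape(S1)]
\item The sum of two fertile fractions with coprime denominators is fertile.
\item For each fertile $\gamma=y/a$ in lowest terms, we can fix an integer $\Delta_\gamma\equiv1\pmod4$, coprime to $a$ and satisfying $|\Delta_\gamma|\leq a^6$, so that the following holds. Suppose
\[d\equiv1\pmod4,\qquad 2d\equiv y\pmod a,\qquad d\geq5a^2,\qquad\gcd(d,\Delta_\gamma)=1.\]
Then $\frac da+\frac{\Delta_\gamma}{ad}$ is fertile, and it is the fraction $z/d$ determined by $az\equiv\Delta_\gamma\pmod d$.
\item The fraction $1/d$ is fertile for every positive $d\equiv1\pmod4$. We may take $\Delta_0=1$ and $\Delta_{1/13}=2577=3\cdot859$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying polynomials turns blocks $(a,b)$ and $(a',b')$ with $\gcd(a,a')=1$ into the block $(aa',ab'+a'b)$. This proves (S1).

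Let $\gamma$ come from a block $(a,b)$ and a polynomial $F$. For $m\geq0$, let $G=(LM)FM^m$. Then $G_0=2a$ and $G_1=5a+2b+4am$. The integer
\[\Delta=2G_0G_2-G_1^2+G_0G_1\]
does not change when $G$ is multiplied by $M$, so it is independent of $m$. It is coprime to $a$, and it equals $1$ if $a=1$. If $a\geq5$, then log-concavity gives $|\Delta|\leq2(5a+2b)^2\leq18a^4\leq a^6$. Every $d$ as in (S2) equals $G_1$ for some $m\geq0$. Then $(LG)_0=d$, and $B=(LG)_1=2d+G_2$ satisfies
\[4aB=d^2+6ad+\Delta\qquad\text{and}\qquad B\leq2d+d^2/2\leq d^2.\]
Hence $(d,B)$ is a block and $\Delta\equiv1\pmod4$. This proves (S2).

Taking $\gamma=0$ shows that $1/d$ is fertile. The fraction $1/13$ comes from $F=L((LM)M^2)=13+62u+140u^2+\cdots$. Here $(LM)F=26+189u+642u^2+\cdots$, so $\Delta=2577$.
\end{proof}

\begin{proposition}\label{Prop:Target}
Let $y/A$ be a fertile fraction in lowest terms with $\gcd(A,95)=1$. If $f\geq2000A^2$ and
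\[f\equiv3\pmod4,\qquad f\equiv47A\pmod{95},\qquad 2f\equiv95y\pmod A,\]
then $f$ is a fertility number.
\end{proposition}

\begin{proof}
Let $y/A$ come from the block $(A,b)$ and the polynomial $F$, and let $F^*=L^2(M\cdot L^2M)$. By Example~\ref{Ex:Poly}, the constant term of $L((LM)FF^*M^m)$ is $1187A+190b+380Am$. The three congruences say that $f\equiv1187A+190b\pmod{380A}$, and we have $1187A+190b\leq f$.
\end{proof}

\subsection{Analytic Tools}
Besides the prime number theorem for a fixed progression and Mertens' estimates, we use three standard results.
\begin{enumerate}[({A}1)]
\item \emph{The large sieve} \cite[Theorem~7.13]{IK}. For complex numbers $\alpha_n$,
\[\sum_{k\leq D}\ \sideset{}{^*}\sum_{\chi\bmod k}\Big|\sum_{n\leq X}\alpha_n\chi(n)\Big|^2\leq(D^2+X)\sum_{n\leq X}|\alpha_n|^2.\]
\item \emph{Linnik's theorem} \cite[Corollary~18.8]{IK}. There is a constant $C_0$ such that for $q\geq2$ and $X\geq q^{C_0}$, each reduced class modulo $q$ contains $\gg X/(\varphi(q)\sqrt q\log X)$ primes up to $X$.
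\item \emph{The linear sieve} (see \cite[Chapter~8]{HR}). If $H$ is large and $q\leq H^{1/50}$, then each reduced class modulo $q$ contains $\gg H/(q\log H)$ integers in $(H/2,H]$ with no prime factor up to $H^{1/5}$.
\end{enumerate}

\section{Counting Fertile Fractions}\label{Sec:Count}

The goal of this section is the following proposition.

\begin{proposition}\label{Prop:Many}
For every large $H$, there is a set $\cG(H)$ of fertile fractions with these properties.
\begin{enumerate}[\upshape(G1)]
\item Their denominators lie in $(H/2,H]$ and have no prime factor up to $H^{1/5}$.
\item For each $k\geq1$, the proportion whose denominator is divisible by $k$ is at most $k^{-1/2}$.
\item We have $|\cG(H)|\geq H^{1+1/\log_4H}$.
\end{enumerate}
\end{proposition}

Let $\Sigma(X)$ be the sum of $1/\den\theta$ over all fertile $\theta$ with $\den\theta\leq X$. Then $1\leq\Sigma(X)\leq X$. We will use the following observation twice.
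\begin{quote}
$(\ast)$\quad If $d>2X^7$, then distinct fractions $\gamma$ with $\den\gamma\leq X$ yield distinct fractions $z/d$ in (S2).
\end{quote}
Indeed, suppose $\gamma=y/a$ and $\gamma'=y'/a'$ yield the same fraction. Then $a\Delta_{\gamma'}\equiv a'\Delta_\gamma\pmod d$, and this congruence must be an equality. Hence $a=a'$ and $y\equiv2d\equiv y'\pmod a$.

\begin{lemma}\label{Lem:Rough}
For large $H$, there is a set $\cG(H)$ of fertile fractions that satisfies \textup{(G1)}, \textup{(G2)}, and $|\cG(H)|\gg H\,\Sigma(H^{1/100})/\log H$.
\end{lemma}

\begin{proof}
Apply (S2) to every fertile $\gamma=y/a$ with $a\leq H^{1/100}$ and every $d\in(H/2,H]$ that lies in the required class modulo $4a$ and has no prime factor up to $H^{1/5}$. Such a $d$ is automatically coprime to $\Delta_\gamma$. The lower bound follows from (A3) and $(\ast)$.

For (G2), we may assume $H^{1/5}<k\leq H$. Each $\gamma$ contributes at most $H/(ak)+1$ values of $d$ divisible by $k$. The proportion in question is therefore $\ll(1/k+H^{-99/100})\log H$, so it is at most $k^{-1/2}$.
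\end{proof}

\begin{lemma}\label{Lem:Seed}
We have $\Sigma(X)\geq(\log X)^4$ for large $X$.
\end{lemma}

\begin{proof}
Fix $a_0$ so that the sum of $1/\varphi(4a)$ over $a\leq a_0$ with $a\equiv1\pmod4$ is at least $5$. For a prime $p\equiv1\pmod4$ with $p>2a_0^7$, let $w(p)$ be the number of these $a$ with $2p\equiv1\pmod a$. Put $w(p)=0$ for other primes, and extend $w$ multiplicatively to squarefree integers. By (S1)--(S3) and $(\ast)$, at least $w(A)$ fertile fractions have denominator $A$.

Let $z=X^{1/(4a_0)}$. Choose a squarefree $A$ composed of primes up to $z$ with probability proportional to $w(A)/A$. Then $\EE\log A\leq\sum_{p\leq z}w(p)(\log p)/p\leq\frac12\log X$. Markov's inequality gives
\[\Sigma(X)\geq\frac12\prod_{p\leq z}\Big(1+\frac{w(p)}p\Big)\gg(\log X)^5,\]
because $\sum_{p\leq z}w(p)/p\geq5\log\log z-O(1)$.
\end{proof}

\begin{lemma}\label{Lem:Amplify}
If $X$ is large and $k$ is an integer with $1\leq k\leq\Sigma(X)^{1/10}$, then $\Sigma(X^{100k})\geq\Sigma(X)^{k/3}$.
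\end{lemma}

\begin{proof}
Let $H=X^{100}$, and take $\cG(H)$ from Lemma~\ref{Lem:Rough}. Each of its denominators has at most four prime factors. Choose $k$ elements of $\cG(H)$ in succession with pairwise coprime denominators. By (G1) and (G2), the proportion excluded at any step is at most $4kH^{-1/10}\leq1/2$. The sum of the chosen elements is fertile. The sequence can be recovered from its sum once we know which term contains each prime of the denominator, so each sum arises at most $k^{4k}$ times. Thus
\[\Sigma(H^k)\geq\Big(\frac{|\cG(H)|}{2k^4H}\Big)^k.\]
By Lemmas~\ref{Lem:Rough} and~\ref{Lem:Seed}, the quantity in parentheses is $\gg\Sigma(X)^{3/5}/\log X\geq\Sigma(X)^{7/20}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Many}]
Let $\varepsilon(X)=\log\Sigma(X)/\log X$. For large $X$, Lemma~\ref{Lem:Amplify} with $k=\lfloor\log H/(100\log X)\rfloor$ gives
\begin{equation}\label{Eq:Epsilon}
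\varepsilon(H)\geq\frac{\varepsilon(X)}{600}\qquad\text{whenever}\qquad100\leq\frac{\log H}{\log X}\leq\Sigma(X)^{1/10}.
\end{equation}
By Lemma~\ref{Lem:Seed}, we may take $\log X=(\log H)^{5/7}$. This shows that $\log\Sigma(H)\geq(\log H)^{2/7}$ for all large $H$. That bound in turn allows us to take $\log X=(\log\log H)^4$ in \eqref{Eq:Epsilon}. Doing so four times in succession and using $\varepsilon(X)\geq1/\log X$ at the end, we obtain $\varepsilon(H)\gg(\log_5H)^{-4}$. Now (G3) follows from Lemma~\ref{Lem:Rough}.
\end{proof}

\section{Absorbers}\label{Sec:Absorb}

An \emph{absorber} for a fraction $\theta$ is a fraction $\alpha$, with denominator coprime to $\den\theta$, such that $\alpha$ and $\alpha+\theta$ are both fertile.

\begin{proposition}\label{Prop:Absorb}
Let $p>13$ be a prime with $p\equiv1\pmod4$, and let $N\geq2$ be an integer. Every fraction $\theta$ with denominator $p$ has an absorber $\alpha$ such that $\gcd(\den\alpha,N)=1$ and $\log\den\alpha\leq \exp(O(p))\log N$.
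\end{proposition}

The plan is to find a path of fractions with pairwise coprime denominators that starts at $\theta$, ends at a fertile fraction, and has fertile consecutive sums. We first build most of the path, and then we deform it so that it can be finished with an algebraic identity.

\begin{proof}
\noindent\textbf{Step 1: The path.} Regard $\theta$ as a rational number. We use a sequence $a_1,\ldots,a_k$ of odd length in which $a_i=1$ for odd $i$. The terms of even index are $w$ copies of $p$ followed by $13w'$ copies of $13$. Put
\[\Delta_i=\Delta_{1/a_i},\qquad\beta_i=\frac{\Delta_i}{a_i},\qquad r_i=\frac{a_i+1}{2a_i},\qquad\rho_0=\theta,\qquad\rho_i=r_i-\rho_{i-1}.\]
By (S2), the fraction $r_i+\beta_i/d$ is fertile and has denominator $d$ whenever
\begin{equation}\label{Eq:Edge}
d\equiv1\pmod4,\qquad2d\equiv1\pmod{a_i},\qquad d\geq5a_i^2,\qquad\gcd(d,\Delta_i)=1.
\end{equation}
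Choose $0\leq w<p$ with $\theta+w(p+1)/(2p)\in\ZZ$. Then every $13p\rho_i$ is an integer, and so are $\rho_{k-1}$ and $\rho_k$. Choose $1\leq w'\leq900$ so that
\begin{equation}\label{Eq:3600}
\frac1p+\sum_{i=2}^k(-1)^{i-1}\beta_i=\frac1p-w\Big(\frac{\Delta_{1/p}}p-1\Big)-2564w'\equiv1\pmod{3600}.
\end{equation}
This is possible because $p\equiv\Delta_{1/p}\equiv1\pmod4$ and $2564=4\cdot641$. Note that $k=O(p)$.

Given positive integers $c_0=p,c_1,c_2,\ldots$, define rational numbers $E_i$ and $\theta_i$ by $E_0=0$ and
\begin{equation}\label{Eq:Rec}
E_ic_{i-1}-E_{i-1}c_i=(-1)^{i-1}\beta_i,\qquad\theta_i=\rho_i+(-1)^{i-1}\frac{E_i}{c_i}.
\end{equation}
Then $\theta_0=\theta$ and
\begin{equation}\label{Eq:Consec}
\theta_{i-1}+\theta_i=r_i+\frac{\beta_i}{c_{i-1}c_i}.
\end{equation}
For $1\leq i<k$, suppose that $\theta_{i-1}=n_{i-1}/c_{i-1}$ in lowest terms. Choose a prime $c_i>Np^7c_{i-1}$ with
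\[c_i\equiv1\pmod{3600},\qquad2c_{i-1}c_i\equiv1\pmod{a_i},\qquad a_in_{i-1}c_i\equiv\Delta_i\pmod{c_{i-1}}.\]
These are reduced classes to pairwise coprime moduli. The number $d=c_{i-1}c_i$ satisfies \eqref{Eq:Edge}. By (S2) and the third congruence, $\theta_i=n_i/c_i$ for an integer $n_i$ with $a_ic_{i-1}n_i\equiv\Delta_i\pmod{c_i}$. Thus the construction continues. Every $13pE_i$ is an integer, and so is $E_{k-1}$.

When choosing $c_{k-1}$, we also prescribe its class modulo the prime $859$. By quadratic reciprocity, we can do this so that $\jac{13\cdot2577\,c_{k-2}}{c_{k-1}}=1$. Since $a_{k-1}=13$ and $n_{k-1}\equiv-E_{k-1}\pmod{c_{k-1}}$, this means that
\begin{equation}\label{Eq:Jacobi}
\jac{-E_{k-1}}{c_{k-1}}=1.
\end{equation}

\medskip\noindent\textbf{Step 2: The term $c_k$.} We will take $c_k>p^7c_{k-1}$. In the sum
\[\frac{E_i}{c_i}=\sum_{l=1}^i\frac{(-1)^{l-1}\beta_l}{c_{l-1}c_l},\]
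the first term is positive, and each later term is nonzero and at most half its predecessor in absolute value. Hence $0<E_i\leq c_i$ for $i\geq1$, and $R_{il}=13p(E_lc_i-E_ic_l)$ is nonzero for $i<l$. Define the positive integer
\[W=3600\cdot13pN\,|\Delta_1\cdots\Delta_k|\,c_1\cdots c_{k-1}\prod_{0\leq i<l<k}|R_{il}|.\]

The integer solutions of $ec_{k-1}-E_{k-1}c=1$ have the form $(e,c)=(e^\circ+E_{k-1}x,\,c^\circ+c_{k-1}x)$ with $x\in\ZZ$. We can fix $x$ modulo $W$ so that $c\equiv1\pmod{3600}$ and $\gcd(ec,W)=1$. Indeed, a prime $\ell\geq7$ excludes at most two classes of $x$, while \eqref{Eq:3600} and \eqref{Eq:Rec} show that $c\equiv1\pmod{3600}$ forces $e\equiv1\pmod{3600}$. Now $e$ ranges over a reduced class modulo $E_{k-1}W$. Choose $e$ to be a prime so large that $c>p^7c_{k-1}$, and set $c_k=c$. Then $E_k=e$, and $\theta_k\equiv e/c_k\pmod1$. Reciprocity and \eqref{Eq:Jacobi} give
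\begin{equation}\label{Eq:Square}
\jac{c_k}e=\jac e{c_k}=\jac{c_{k-1}}{c_k}=\jac{c_k}{c_{k-1}}=\jac{-E_{k-1}}{c_{k-1}}=1.
\end{equation}
Let $V=W\prod_{1\leq i<k}|R_{ik}|$. For $1\leq i<k$, the integers $13p$, $c_i$, and $13pE_i$ divide $W$, so $R_{ik}=13pec_i-13pE_ic_k$ is coprime to $ec_k$. Hence $\gcd(V,ec_k)=1$.

\medskip\noindent\textbf{Step 3: Deformation.} Let $T$ be a positive multiple of $13pV$, and put
\[c_i'=c_i+E_iT,\qquad\theta_i'=\rho_i+(-1)^{i-1}\frac{E_i}{c_i'}.\]
Then $c_0'=p$, $\theta_0'=\theta$, and $c_i'\equiv c_i\pmod V$. The quantities $E_lc_i-E_ic_l$ are unchanged, so \eqref{Eq:Consec} holds for the new values. Also, $c_i'\theta_i'=c_i\theta_i+\rho_iE_iT$ is an integer.

For $1\leq i<l\leq k$, a prime dividing $c_i'$ and $c_l'$ would divide $R_{il}$, hence $V$, and hence both $c_i$ and $c_l$. So $c_1',\ldots,c_k'$ are pairwise coprime. They are also coprime to $pN$, and $c_{i-1}'c_i'$ satisfies \eqref{Eq:Edge}. Thus $\theta_{i-1}'+\theta_i'$ is fertile for $1\leq i\leq k$.

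\medskip\noindent\textbf{Step 4: Finishing the path.} Let $h=(e-1)/60$, which is a multiple of $60$. If $q=60P+P'$ and $q'=P-hP'$, then
\begin{equation}\label{Eq:Cycle}
\frac e{qq'}+\frac1{PP'}=\frac1{qP}+\frac1{q'P'},\qquad eP=hq+q',\qquad eP'=q-60q'.
\end{equation}
We claim that there are reduced classes $P,P'$ modulo $13peV$ with $P\equiv P'\equiv1\pmod4$ and $qq'\equiv c_k\pmod{13peV}$.

Modulo $e$, we have $q\equiv60q'$. Both $60$ and $c_k$ are nonzero squares modulo $e$, by $e\equiv1\pmod{120}$ and \eqref{Eq:Square}. So we can solve $60q'^2\equiv c_k$ and then choose $P'$ with $P'$ and $P=q'+hP'$ both nonzero. Modulo a power of a prime $\ell\mid V$, choose a unit $q'$, put $q=c_k/q'$, and recover $P$ and $P'$ from \eqref{Eq:Cycle}. Requiring $P$ and $P'$ to be units excludes at most four classes of $q'$ modulo $\ell$ if $\ell\geq7$, and it excludes none if $\ell\leq5$. For $\ell=2$, take $q'=1$. This proves the claim.

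For $P$ and $P'$ in these classes, set $T=(qq'-c_k)/e$. Then $c_k'=qq'$, and for $1\leq i<k$,
\[13pe\,c_i'=R_{ik}+13pE_iqq'\equiv\begin{cases}R_{ik}+780pE_iP^2&\pmod{P'},\\ R_{ik}-13pE_ihP'^2&\pmod P.\end{cases}\]
First choose $P'$ to be a prime exceeding $13peV$. It divides no $R_{ik}$, so the expressions in the first line vanish for at most $2k$ classes of $P$ modulo $P'$, and the integers in the second line are nonzero. Then choose $P$ to be a prime outside those classes that exceeds both $hP'+c_k$ and the absolute values of those integers. Now $T>0$, and $PP'$ is coprime to $pNc_1'\cdots c_{k-1}'$.

The positive integers $P,P',q,q'$ are congruent to $1$ modulo $4$. They are pairwise coprime by their definitions; for $q$ and $q'$, note that a common factor divides $e$, which does not divide $qq'$. Let $\theta_{k+1}'=1/(PP')$. By (S1), (S3), and \eqref{Eq:Cycle}, both $\theta_{k+1}'$ and $\theta_k'+\theta_{k+1}'$ are fertile. Since $k$ is odd, (S1) shows that
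\[\alpha=(\theta_1'+\theta_2')+\cdots+(\theta_k'+\theta_{k+1}')\quad\text{and}\quad\theta+\alpha=(\theta_0'+\theta_1')+\cdots+(\theta_{k-1}'+\theta_k')+\theta_{k+1}'\]
are fertile. The denominator of $\alpha$ divides $c_1'\cdots c_k'PP'$, so it is coprime to $pN$.

Each prime above was chosen from a reduced class subject to a lower bound. By (A2), we may take it to be at most a fixed power of the product of the modulus and the lower bound. Thus $\log c_i\ll\log(Npc_{i-1})$ for $i<k$, so $\log c_{k-1}\leq\exp(O(p))\log N$. The logarithms of $W$, $e$, $V$, $P'$, $P$, and $\den\alpha$ are then at most $k^{O(1)}\log c_{k-1}$.
\end{proof}

\section{Removing Fertile Sums from Random Samples}\label{Sec:Remove}

From now on, $K$ is a sufficiently large integer, and
\[\eta=K^{-2},\qquad\kappa=K^{-3},\qquad t=K^3,\qquad j=K^5,\qquad Y_0=\exp(K^{10}).\]
Implied constants do not depend on $K$. For $Y\geq Y_0$, we may absorb $2^j$ and $\log Y$ into $Y^{\kappa}$.

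An \emph{atom} is a fraction with prime denominator. A \emph{sample of size $n$} from a set $\cP$ of primes is formed by choosing a uniformly random $n$-element subset of $\cP$ and, for each chosen prime, an independent uniformly random atom with that denominator. A finite set of atoms with distinct denominators is \emph{reducible} if its sum becomes fertile after we discard some (possibly none) of its atoms with denominators in $(Y_0,2Y_0]$.

Throughout this section, $Y\geq Y_0$ satisfies $\log_4(Y^j)\leq K$. We fix disjoint nonempty sets $\cP_0,\ldots,\cP_j$ of primes congruent to $1$ modulo $4$ such that
\begin{equation}\label{Eq:Classes}
\cP_0\subseteq(Y,Y^{2t}],\qquad\cP_1,\ldots,\cP_j\subseteq(Y,2Y],\qquad|\cP_i|\geq(\max\cP_i)^{1-\kappa}\quad(0\leq i\leq j).
\end{equation}

\begin{proposition}\label{Prop:Remove}
Suppose $1\leq n_i\leq|\cP_i|/2$ for all $i$ and $n_i\geq Y^{1-4\eta}$ for $i\geq1$. Let $U$ be the union of independent samples of sizes $n_i$ from the sets $\cP_i$. Define $U'$ in the same way with sizes $n_i-1$. Let $\Gamma$ be a fixed set of atoms with distinct denominators outside $\cP_0\cup\cdots\cup\cP_j$. Then
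\[\PP(U\cup\Gamma\text{ is reducible})\geq\PP(U'\cup\Gamma\text{ is reducible})-Y^{O(\kappa)}\big(Y\min_in_i\big)^{-1/2}.\]
\end{proposition}

We prove this with the help of a weight supported on tuples of atoms with fertile sum. Let $H=Y^{j/100}$ and $\cG=\cG(H)$. Then $|\cG|\geq H^{1+1/K}$, and all primes dividing the denominators in $\cG$ exceed $Y^{2t}$. Let $\gamma=y/a$ be a uniformly random element of $\cG$. Independently, let $v_i=z_i/p_i$ be a sample of size $1$ from $\cP_i$ for each $0\leq i\leq j$. Write $v=(v_0,\ldots,v_j)$ and $d=p_0\cdots p_j$. For $I\subseteq\{0,\ldots,j\}$, write $p_I=\prod_{i\in I}p_i$ and $v_I=(v_i)_{i\in I}$. Define
\[g_\gamma(v)=\begin{cases}\varphi(ad)&\text{if $2d\equiv y\pmod a$ and $az_i\,d/p_i\equiv\Delta_\gamma\pmod{p_i}$ for all $i$,}\\0&\text{otherwise,}\end{cases}\]
and let $g$ be the average of $g_\gamma$ over $\gamma\in\cG$. If $g_\gamma(v)>0$, then $\gcd(d,\Delta_\gamma)=1$, and $v_0+\cdots+v_j$ is fertile by (S2). Put $g_I=\EE[g\mid v_I]$ and, for fixed $\gamma$, put $g_{\gamma,I}=\EE[g_\gamma\mid v_I]$. We write $\|\cdot\|$ for the $L^2$ norm with respect to $v$.

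\begin{lemma}\label{Lem:Weight}
We have $|\EE g-1|\leq Y^{-1+O(\kappa)}$, and
\[\Var g_I\leq\begin{cases}Y^{-1+O(\kappa)}&\text{if }|I|\leq j/25,\\2(2Y)^{|I|}\,Y^{2t-j/(100K)}&\text{if }|I|>j/25.\end{cases}\]
\end{lemma}

\begin{proof}
Define
\[\lambda(k)=\sum_{\substack{J\subseteq\{1,\ldots,j\}\\|J|\geq j/4}}\ \sideset{}{^*}\sum_{\chi\bmod k}\ \prod_{i\in J}|\EE\chi(p_i)|,\qquad\Lambda(q)=\sum_{\substack{k\mid q\\k>1}}\lambda(k).\]
Suppose $J\subseteq\{0,\ldots,j\}$ contains at least $j/4$ positive indices and $q$ has no prime factor in $\bigcup_{i\in J}\cP_i$. By orthogonality, every reduced class $\xi$ modulo $q$ satisfies
\begin{equation}\label{Eq:Equi}
|\varphi(q)\,\PP(p_J\equiv\xi\bmod q)-1|\leq\Lambda(q).
\end{equation}

Let $1\leq\ell\leq j/8$. For each $J$ in the definition of $\lambda$, choose disjoint subsets $J_1,J_2\subseteq J$ of size $\ell$. The product over $J$ is at most $\frac12(|\EE\chi(p_{J_1})|^2+|\EE\chi(p_{J_2})|^2)$. Each of $p_{J_1}$ and $p_{J_2}$ is at most $(2Y)^\ell$ and takes any given value with probability at most $Y^{-(1-\kappa)\ell}$. Hence (A1) gives
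\[\sum_{k\leq Y^{\ell/2}}\lambda(k)\leq2^j\,2^{\ell+1}Y^{\kappa\ell}\leq Y^{3\kappa\ell}.\]
If $|I|\leq j/25$, then $ap_I\leq Y^{j/17}$. By (G1), (G2), and \eqref{Eq:Classes}, a given $k>1$ divides $ap_I$ with probability at most $\min(Y^{-1+\kappa},k^{-1/2})$. Expand $\Lambda(ap_I)^2$, retain only the condition that the larger of the two moduli divides $ap_I$, and group the moduli into the ranges $(Y^{(\ell-1)/2},Y^{\ell/2}]$. This yields
\begin{equation}\label{Eq:Lambda}
\EE\big[\Lambda(ap_I)+\Lambda(ap_I)^2\big]\leq3\sum_{\ell\geq1}Y^{6\kappa\ell}\min\big(Y^{-1+\kappa},Y^{-(\ell-1)/4}\big)\leq Y^{-1+O(\kappa)}.
\end{equation}

Now let $I$ be arbitrary, and fix $\gamma$ and $v_I$. Averaging over the numerators outside $I$ shows that either $g_{\gamma,I}=0$ or
\begin{equation}\label{Eq:Marginal}
g_{\gamma,I}\leq\varphi(ap_I)\,\PP(p_{I^c}\equiv\xi\bmod ap_I)
\end{equation}
for a reduced class $\xi$ determined by $\gamma$ and $v_I$. We consider three cases.

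\medskip\noindent\textbf{Case 1.} Suppose $|I|\leq j/25$. Then $g_{\gamma,I}\leq1+\Lambda(ap_I)$. By convexity and \eqref{Eq:Lambda}, we have $(\EE g)^2\leq\|g_I\|^2\leq1+Y^{-1+O(\kappa)}$. On the other hand, $\Delta_\gamma$ has at most $j$ prime factors exceeding $Y$. For fixed $\gamma$, conditioning on each $p_i$ in turn and applying \eqref{Eq:Equi} gives
\[\EE g_\gamma=\varphi(a)\,\PP\big(2d\equiv y\bmod a,\ \gcd(d,\Delta_\gamma)=1\big)\geq1-\Lambda(a)-jY^{-1+\kappa}(1+\Lambda(a)).\]
Thus $\EE g\geq1-Y^{-1+O(\kappa)}$. This proves the assertions about $\EE g$ and about small sets $I$.

\medskip\noindent\textbf{Case 2.} Suppose $j/25<|I|\leq7j/10$. Choose $I_0\subseteq I$ of size $\lfloor j/25\rfloor$. Weakening the congruence in \eqref{Eq:Marginal} to one modulo $ap_{I_0}$ gives $g_{\gamma,I}\leq p_{I\setminus I_0}(1+\Lambda(ap_{I_0}))$. The average of $g_{\gamma,I}$ over the numerators in $I$ is at most $1+\Lambda(a)\leq1+\Lambda(ap_{I_0})$. By convexity and \eqref{Eq:Lambda},
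\[\|g_I\|^2\leq Y^{2t}(2Y)^{|I|-|I_0|}\,\EE(1+\Lambda(ap_{I_0}))^2\leq2(2Y)^{|I|}Y^{2t-j/(100K)}.\]

\medskip\noindent\textbf{Case 3.} Suppose $|I|>7j/10$. We claim that the functions $g_{\gamma,I}$ have disjoint supports. Suppose $v_I$ extends to tuples in the supports of $g_\gamma$ and $g_{\gamma'}$, where $\gamma'=y'/a'$. Let $b$ and $b'$ be the products of the denominators outside $I$ in these two tuples. Then $ab\Delta_{\gamma'}\equiv a'b'\Delta_\gamma\pmod{p_I}$. Both sides have absolute value at most $H^7Y^{2t}(2Y)^{3j/10+1}<p_I/2$, so they are equal. The rational numbers $\Delta_\gamma/(ab)$ and $\Delta_{\gamma'}/(a'b')$ are in lowest terms, so $ab=a'b'$. Comparing the sizes of prime factors gives $a=a'$ and $b=b'$. Finally, $y\equiv2bp_I\equiv y'\pmod a$, which proves the claim.

It follows from the claim and \eqref{Eq:Marginal} that $g_I\leq Hp_I/|\cG|\leq(2Y)^{|I|}Y^{2t}H^{-1/K}$. Since $\|g_I\|^2\leq(\max g_I)\,\EE g$ and $\EE g\leq2$, we are done.
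\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Remove}]
Take independent samples of any sizes $m_i\geq n_i$ from the sets $\cP_i$, and let $X$ be the average of $g$ over their Cartesian product. We first bound $\EE|X-1|$.

Consider a function of one atom with mean zero. Its values at two distinct members of a sample have nonpositive covariance, since the primes are drawn without replacement. So averaging over the $i$th sample preserves constants, and it sends mean-zero functions to mean-zero functions with operator norm at most $n_i^{-1/2}$. Write $g=\sum_Ih_I$, where $h_I$ depends only on $v_I$ and has mean zero in each of those coordinates. For $I\neq\emptyset$, we have $\|h_I\|^2\leq\Var g_I$. Taking the tensor product of the averaging operators, we find that $\EE X=\EE g$ and
\[\Var X\leq\sum_{I\neq\emptyset}\frac{\Var g_I}{\prod_{i\in I}n_i}.\]
Let $n_*=\min_in_i$, so $n_*\leq2Y$. By Lemma~\ref{Lem:Weight}, a term with $|I|\leq j/25$ is at most $Y^{-1+O(\kappa)}/n_*$. For the other terms, $\prod_{i\in I}n_i\geq Y^{(1-4\eta)(|I|-1)}$, so each is at most
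\[2^{j+2}\,Y^{1+4\eta j+2t-j/(100K)}=2^{j+2}\,Y^{1+6K^3-K^4/100}\leq Y^{-2}.\]
Therefore $\EE|X-1|\leq\delta$, where $\delta=Y^{O(\kappa)}(Yn_*)^{-1/2}$.

Now form a tuple $v$ by choosing one atom uniformly from each of the samples that make up $U$. Deleting these atoms leaves a set with the distribution of $U'$, and we call it $U'$. The random variable $\EE[g(v)\mid U]$ is the variable $X$ with $m_i=n_i$. Given $U'$, the denominator of $v_i$ is uniform among the $|\cP_i|-n_i+1$ unused primes of $\cP_i$, and its numerator is uniform. So $\EE[g(v)\mid U']$ is distributed as a conditional expectation of the variable $X$ with $m_i=|\cP_i|-n_i+1$. Both random variables are thus within $\delta$ of $1$ in $L^1$.

Let $\mathcal E$ and $\mathcal E'$ be the events that $U\cup\Gamma$ and $U'\cup\Gamma$ are reducible. When $g(v)>0$, property (S1) shows that $\mathcal E'$ implies $\mathcal E$. Hence
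\[\PP(\mathcal E)+\delta\geq\EE[g(v)\mathbf 1_{\mathcal E}]\geq\EE[g(v)\mathbf 1_{\mathcal E'}]\geq\PP(\mathcal E')-\delta.\qedhere\]
\end{proof}

\section{Proof of the Main Theorem}\label{Sec:Proof}

The numerators in Section~\ref{Sec:Remove} were random, whereas those in Proposition~\ref{Prop:Target} are dictated by $f$ and $A$. To bridge the gap, we build $A$ from $t$ independent random pieces. The large primes in the other pieces will randomize the numerators of each piece. Nothing in the construction depends on $f$.

\subsection{The Construction}
Define scales $Y_0<Y_1<\cdots$ by $Y_i^{1-\eta}=Y_{i-1}$. Let $Y_*$ be the first scale that is at least $\exp(Y_0^4)$, so $Y_*\leq\exp(2Y_0^4)$.

There are at most $4Y_0^2$ atoms $\theta$ whose denominators lie in $(Y_0,2Y_0]$ and are congruent to $1$ modulo $4$. We choose absorbers $\alpha_\theta$ for them one at a time. In Proposition~\ref{Prop:Absorb}, we take $N$ to be the product of all primes up to $2Y_*$ and the denominators of the absorbers already chosen. Initially $\log N\ll Y_*$, and each step multiplies $\log N$ by at most $\exp(O(Y_0))$. The denominators of the absorbers are pairwise coprime. Let $\tau$ be their product, and let $Q=95\tau$. All prime factors of $\tau$ exceed $2Y_*$, and
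\[\log Q\leq Y_*\exp(O(Y_0^3))\leq Y_*^{1+\eta/3}.\]

Let $Y=Y_r$ be the first scale that is at least $(QY_*)^{100/\eta}$. Then $\log(Y^j)\leq\exp(4Y_0^4)$, so $\log_4(Y^j)\leq K$. Section~\ref{Sec:Remove} therefore applies at each of the scales $Y_0,\ldots,Y_r$.

No prime in $(Y_i,2Y_i]$ divides $Q$ if $Y_i\leq Y_*$. If $Y_i>Y_*$, then $Q$ has at most $Y_i^{1-\eta/2}$ prime factors. So for $0\leq i\leq r$, we can choose $t(j+1)$ disjoint sets of primes in $(Y_i,2Y_i]$, each of size at least $(2Y_i)^{1-\kappa}$, whose elements are congruent to $1$ modulo $4$ and do not divide $Q$. To each $h\in\{1,\ldots,t\}$ we assign $j$ of these sets as its \emph{main classes} at scale $i$ and one as its \emph{auxiliary class} at scale $i$. We also let $\cR_h$ be the set of primes congruent to $1$ modulo $4$ in $(Y^{t+h-1},Y^{t+h}]$. Note that $|\cR_h|\geq Y^{t+h}/(6t\log Y)$.

Put
\[m_i=\lfloor Y_i^{1-\eta}\rfloor,\qquad m_i'=\lfloor Y_i^{1-3\eta}\rfloor,\qquad b_r=\lfloor m_r/2\rfloor,\qquad b_i=jm_{i+1}'\quad(i<r).\]
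Since $m_{i+1}'\leq Y_i^{1-2\eta}$, we have $b_i\leq m_i/2$ for all $i$. For each $h$, make the following independent uniform choices:
\begin{itemize}
\item an $m_i$-element subset of each main class of $h$ at each scale $i$;
\item an $(m_i-m_i'-b_i)$-element subset of the auxiliary class of $h$ at each scale $i$;
\item $b_r$ elements of $\cR_h$, drawn with replacement.
\end{itemize}
Let $A_h$ be the product of all these primes. The integers $A_1,\ldots,A_t$ are independent, pairwise coprime, coprime to $Q$, and bounded in terms of $K$.

We call a fraction \emph{reducible} if its denominator is squarefree and the atoms in its partial fraction decomposition form a reducible set.

\begin{lemma}\label{Lem:Ideal}
Given $A_h$, let $x$ be a uniformly random fraction with denominator $A_h$. The overall probability that $x$ is not reducible is at most $1/(4t)$.
\end{lemma}

\begin{proof}
The primes drawn from $\cR_h$ are distinct except with probability at most $1/Y$. Conditioned on this event, the atoms of $x$ form independent samples of the sizes listed above.

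We apply Proposition~\ref{Prop:Remove} repeatedly at the scales $i=r,r-1,\ldots,0$, conditioning each time on the samples that are not involved. At scale $i$, the sets $\cP_1,\ldots,\cP_j$ are the main classes. We first use up the $b_i$ atoms that remain from above. To do so, we take $\cP_0=\cR_h$ if $i=r$, and otherwise we take $\cP_0$ to be each main class at scale $i+1$ in turn. We then use up the auxiliary sample at scale $i$. This takes $m_i-m_i'$ steps in all, and it leaves samples of size $m_i'\geq Y_i^{1-4\eta}$ in the main classes. After scale $0$, all remaining denominators lie in $(Y_0,2Y_0]$, so the remaining set is reducible.

At scale $i$, we have to account for the common size of the main samples and the sizes of at most $j+1$ other samples. Each of these is at most $m_i$ and drops by $1$ whenever it is used. The errors at this scale therefore add up to at most
\[Y_i^{-1/2+O(\kappa)}(j+2)\sum_{n\leq m_i}n^{-1/2}\leq Y_i^{-\eta/2+O(\kappa)}\leq Y_i^{-\eta/3}.\]
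The sum over all scales is at most $2Y_0^{-\eta/3}$, and $2Y_0^{-\eta/3}+1/Y\leq1/(4t)$.
\end{proof}

\subsection{Equidistribution}
Let $B_h=\prod_{h'\neq h}A_{h'}$.

\begin{lemma}\label{Lem:Uniform}
The distribution of the pair $(A_h,\,B_h\bmod QA_h)$ is within $Y^{-\eta/16}$ in total variation of the distribution obtained by replacing $B_h$ with a uniformly random reduced class modulo $QA_h$.
\end{lemma}

\begin{proof}
Let $R$ be the product of the $(t-1)b_r$ primes drawn from the sets $\cR_{h'}$ with $h'\neq h$. The integer $B_h/R$ is independent of $(A_h,R)$ and coprime to $QA_h$, so it suffices to treat $R$. Let $\lambda(k)=\sum^*_{\chi\bmod k}|\EE\chi(R)|^2$. By Parseval's identity and the Cauchy--Schwarz inequality, it is enough to prove that
\begin{equation}\label{Eq:Goal}
\sum_{k>1}\PP(k\mid QA_h)\,\lambda(k)\leq Y^{-\eta/8}.
\end{equation}
Only odd $k$ contribute. For each prime $p$ in a class of $h$ or in $\cR_h$, the number of primes drawn from that set is at most $p^{-\eta/2}$ times its size. Hence $\PP(k\mid A_h)\leq k^{-\eta/2}$, and so
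\[\PP(k\mid QA_h)\leq Qk^{-\eta/2}\leq Y^{\eta/100}k^{-\eta/2}.\]

Suppose first that $1<k\leq Y^{1/3}$ is odd. Apply (A2) with modulus $4k$ and $X=Y^{t+h'}$, and discard the primes up to $X/Y$. We see that each reduced class modulo $k$ contains a proportion $\gg1/(\varphi(k)\sqrt k)$ of $\cR_{h'}$. A nonprincipal character modulo $k$ therefore has average at most $1-cY^{-1/6}$ in absolute value on $\cR_{h'}$, where $c>0$ is absolute. Since $b_r\geq Y^{1/2}$, these moduli contribute at most $Y\exp(-cY^{1/3})$ to \eqref{Eq:Goal}.

For larger moduli, note that $\log(QA_h)\leq3jm_r\log Y$. Thus only $k\leq Y^{t\ell_0/2}$ contribute, where $\ell_0=6K^2m_r\leq(t-1)b_r$. Let $1\leq\ell\leq\ell_0$, and select $\ell$ of the independent prime factors of $R$, drawn from $\cR_{h_1},\ldots,\cR_{h_\ell}$. Their product is at most $X=\prod_iY^{t+h_i}$, and it takes any given value with probability at most $\ell!\,(6t\log Y)^\ell/X$. Since $X\geq Y^{t\ell}$, the large sieve (A1) gives
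\[\sum_{k\leq Y^{t\ell/2}}\lambda(k)\leq2\,\ell!\,(6t\log Y)^\ell\leq2Y^\ell.\]
Using the middle expression with $\ell=1$, we find that the range $Y^{1/3}<k\leq Y^{t/2}$ contributes at most $12tY^{\eta/100-\eta/6}\log Y$. For $\ell\geq2$, the range $Y^{t(\ell-1)/2}<k\leq Y^{t\ell/2}$ contributes at most $2Y^{\eta/100+\ell-K(\ell-1)/4}$, because $\eta t=K$. Adding these bounds proves \eqref{Eq:Goal}.
\end{proof}

\subsection{Completing the Proof}

\begin{proposition}\label{Prop:Primes}
Every sufficiently large prime $f\equiv3\pmod4$ is a fertility number.
\end{proposition}

\begin{proof}
Fix $K$, and let $A=\tau A_1\cdots A_t$. Take $f$ so large that $f\geq2000A^2$ for every outcome of the random choices. Then $f$ is coprime to $95A$. Let $95y\equiv2f\pmod A$, and write
\[\frac yA=x_0+x_1+\cdots+x_t,\]
where $x_0$ has denominator $\tau$ and $x_h$ has denominator $A_h$. The numerator of $x_0$ is $2f(95A_1\cdots A_t)^{-1}$ modulo $\tau$, and that of $x_h$ is $2f(QB_h)^{-1}$ modulo $A_h$. Let $\mathcal C$ be the event that
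\[x_0=\sum_\theta\alpha_\theta\qquad\text{and}\qquad f\equiv47A\pmod{95}.\]
This event says that $A_1\cdots A_t$ lies in one particular reduced class modulo $Q$.

Fix $h$. If $B_h$ were a uniformly random reduced class modulo $QA_h$, then $\mathcal C$ would have probability $1/\varphi(Q)$ and would be independent of $(A_h,x_h)$. Moreover, $x_h$ would be uniform given $A_h$. Lemmas~\ref{Lem:Ideal} and~\ref{Lem:Uniform} therefore give
\[\PP(\mathcal C)\geq\frac1{\varphi(Q)}-Y^{-\eta/16},\qquad\PP(\mathcal C\text{ holds and $x_h$ is not reducible})\leq\frac1{4t\varphi(Q)}+Y^{-\eta/16}.\]
Our choice of $Y$ ensures that $(t+1)Y^{-\eta/16}<1/(2Q)$. By the union bound, there is an outcome in which $\mathcal C$ holds and $x_1,\ldots,x_t$ are all reducible.

For this outcome, $x_1+\cdots+x_t$ is the sum of a fertile fraction and a set $D$ of atoms with denominators in $(Y_0,2Y_0]$, and all of these summands have pairwise coprime denominators. Hence $y/A$ is the sum of that fertile fraction, the fractions $\theta+\alpha_\theta$ for $\theta\in D$, and the fractions $\alpha_\theta$ for $\theta\notin D$. These are fertile and have pairwise coprime denominators, so $y/A$ is fertile by (S1). Now apply Proposition~\ref{Prop:Target}.
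\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Choose $f_0$ so that every prime $p\equiv3\pmod4$ with $p>f_0$ is a fertility number, and let $f\geq f_0(2f_0+3)$. By \cite{Numbers}, we may assume that $f\equiv3\pmod4$. Write $f=pc$, where $p\equiv3\pmod4$ is prime and $c\equiv1\pmod4$. If $p>f_0$, then $f$ is a product of two fertility numbers. If $p\leq f_0$, then $c\geq2p+3$, so $c=4b-2p+3$ for an integer $b\geq p$. In this case, $f$ is a fertility number by \cite[Lemma~5.1]{Fertilitopes}.
\end{proof}

\section{Further Questions}\label{Sec:Questions}

\subsection{The Remaining Infertility Numbers}
The proof of Proposition~\ref{Prop:Primes} covers the large primes congruent to $3$ modulo $4$ by finitely many arithmetic progressions of fertility numbers. Their moduli are far too large for computation. A covering by progressions with small moduli, like the one in Example~\ref{Ex:Poly}, might settle the following problem.

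\begin{question}
What is the largest infertility number?
\end{question}

Our argument would be simpler if the exponent in (G3) were bounded away from $1$.

\begin{question}
Is there a constant $c>0$ such that $\Sigma(X)\geq X^c$ for all large $X$?
\end{question}

\subsection{Sizes of Permutations}
Defant \cite{Numbers} showed that each positive fertility number $f$ is realized by a permutation of size at most $f+1$. Our construction uses a bounded $A$, so it also produces permutations whose size grows linearly with $f$.

\begin{question}
Is every sufficiently large $f$ the fertility of a permutation of size $O(\log f)$?
\end{question}

\end{document}
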